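# The homotopy type of spaces of maps with prescribed folds and cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryabichev determined when a map between closed surfaces is homotopic to a map with prescribed folds and cusps. We determine the weak homotopy type of the space of all such maps. This includes the case of fold maps to closed surfaces, which Eliashberg and Mishachev left open. We also prove a parametric h-principle for maps $M^m\to N^n$, $m\ge n\ge2$, with prescribed singularities, provided that cusps of every index occur.

## 1. Introduction

Throughout, $M^m$ is closed and connected, $N^n$ is connected and without boundary, $m\ge n\ge 2$, and $d=m-n$. Everything is smooth. Let $y\in\mathbb R^{n-1}$, $t\in\mathbb R$, $w\in\mathbb R^d$, and let $q$ denote a form $\pm w_1^2\pm\dots\pm w_d^2$. Folds and cusps have the normal forms
$$(y,\ t^2+q(w)),\qquad (y,\ t^3-y_1t+q(w)).$$
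The *index* of the cusp is $\min(\operatorname{ind}q,\ d-\operatorname{ind}q)$.

For $m=n=2$, fix a nonempty closed 1-submanifold $C\subset M$ and a finite set $P\subset C$, with a side of $C$ (a *direction*) chosen at each point of $P$. As in [R1], a *$(C,P)$-immersion* has folds on $C\setminus P$, cusps with the given directions at $P$, and no other critical points. Following [EM3], call it *taut* if it is invariant under an involution of $M$ with fixed set $C$, and *soft* otherwise. If $P\neq\varnothing$, every $(C,P)$-immersion is soft.

### Previous results

Ryabichev [R1, Theorem 1], extending Eliashberg [E1], proved that a map $f$ of closed surfaces is homotopic to a $(C,P)$-immersion exactly when $f^*TN$ is isomorphic to a twisted tangent bundle $T^{C,P}M$. He expressed this condition in characteristic classes. In [R2] he extended the criterion to arbitrary generic singularities for $m=n$. For $m>n$ there are existence theorems of Eliashberg [E2] and, when $n=2$, of Saeki [S]. These existence theorems do not decide when two solutions can be joined through solutions.

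The best parametric result I know is due to Eliashberg and Mishachev [EM3], and concerns $m=n$ with folds only. They show that the taut and the soft maps form open and closed subspaces, and they describe the taut subspace. They prove the full h-principle for soft maps when $n\ge3$ or $N$ is open, and note that their method can be modified for $N=T^2$. For general closed target surfaces they obtain only surjectivity on homotopy groups. They also remark that for $m>n$ their technique gives essentially the results of [E2].

### New results

Let $\mathcal I(C,P)$ be the space of soft $(C,P)$-immersions, with the $C^\infty$ topology. Write $\operatorname{Iso}(E,TN)$ for the space of fibrewise isomorphisms $E\to TN$ covering arbitrary maps $M\to N$.

**Theorem 1.** *Let $m=n=2$. For every $(C,P)$ and every $N$, the twisted differential (defined in §7)*
$$\mathcal I(C,P)\longrightarrow \operatorname{Iso}(T^{C,P}M,\,TN)$$
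*is a weak homotopy equivalence.*

Surjectivity on $\pi_0$ gives the criterion of [R1]. The case $P=\varnothing$ with $N$ closed is the case left open in [EM3].

**Corollary 2.** *Let $M,N$ be closed surfaces and let $f$ be a $(C,P)$-immersion.*

*(a) If $N=S^2$, then $\mathcal I(C,P)$ is weakly equivalent to $\operatorname{Map}(M,O(3))$ and has $2^{3-\chi(M)}$ components. If $N=\mathbb{RP}^2$, it is weakly equivalent to $\operatorname{Map}(M,SO(3))$ and has $2^{2-\chi(M)}$ components.*

*(b) Suppose $\chi(N)\le0$. Let $\mathcal O$ be the pullback by $f$ of the integral orientation system of $N$. Let $\mathcal Z$ be the centralizer of $f_*\pi_1M$ in $\pi_1N$, and $\mathcal Z^+$ its orientation-preserving subgroup. The components of $\mathcal I(C,P)$ in the homotopy class of $f$ are in bijection with one or two copies of $H^1(M;\mathcal O)$. There are two copies exactly when $\mathcal Z=\mathcal Z^+$ and $2f^*e(TN)=0$ in $H^2(M;\mathcal O)$. Each component is aspherical, with an exact sequence*
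$$1\to H^0(M;\mathcal O)\to\pi_1\to \mathcal Z^+\to1.$$

In general dimensions we prescribe singularities as in [R2]. A *model* consists of a closed set $\Sigma\subset M$ and finitely many maps $\varphi_\alpha:U_\alpha\to\mathbb R^n$, where the open sets $U_\alpha$ cover $\Sigma$. The critical set of $\varphi_\alpha$ is $\Sigma\cap U_\alpha$, and the germs of the $\varphi_\alpha$ at each point of $\Sigma$ differ by local diffeomorphisms of $\mathbb R^n$. We assume:

* $\Sigma$ is a finite disjoint union of submanifolds $\Sigma_0,\Sigma_1,\dots$ of dimension $<n$, each $\Sigma_0\cup\dots\cup\Sigma_i$ is closed, and the $\varphi_\alpha$ immerse each $\Sigma_i$;
* the set of non-fold points of $\Sigma$ has connected complement in $M$.

These conditions hold for Morin singularities and for the generic models of [R2].

A *solution* is a map $M\to N$ with critical set $\Sigma$ which, near each point of $\Sigma$, equals $l\circ\varphi_\alpha$ for a local diffeomorphism $l$. A *formal solution* is a bundle map $F:TM\to TN$ which is surjective off $\Sigma$ and, near each point of $\Sigma$, equals $\Psi\circ d\varphi_\alpha$ for a fibrewise isomorphism $\Psi$. In a family, $l$ or $\Psi$ is required locally to depend smoothly on the parameter. For $m=n$, formal solutions are the fibrewise isomorphisms from the twisted tangent bundle of [R2] to $TN$.

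**Theorem 3.** *Suppose that the model has a cusp of each index $0,\dots,\lfloor d/2\rfloor$. Let $k\ge0$. Every family of formal solutions over $D^k$ which is a family of solutions near $\partial D^k$ is homotopic, relative to $\partial D^k$, to a family of solutions.*

For $d\le1$ a single cusp suffices. For larger $d$ I do not claim that every index is necessary.

The use of zigzags, including pushing them through folds and creating them formally, comes from [EM3]. The oscillating function in §4 is in the spirit of wrinkling [EM1], and Lemma 5 uses a Nash–Kuiper corrugation. The induction over strata in §5 follows the strategy of [R2]. The main new steps are the transport of zigzags of all indices into a grid (§§3–4) and the cut-locus argument (§6).

## 2. Conventions and standard facts

Families are smooth in a parameter $u$, which ranges over a closed disc unless stated otherwise. "Near" refers to neighbourhoods uniform in $u$. A bundle map $F$ covering $f$ is *holonomic* where $F=df$.

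**(H)** *The Smale–Hirsch–Phillips theorem* (see [EM2]). Let $X_0$ be a codimension-zero submanifold of $X$, closed as a subset and possibly empty, such that no component of $X\setminus\operatorname{int}X_0$ is compact. Consider a compact family of fibrewise surjections $TX\to TN$ which is holonomic near $X_0$ and for parameters near a closed set. It is homotopic, relative to these sets, to a holonomic family. The same relative parametric statement holds for germs along a simplex of positive codimension, relative to its boundary, and for immersions of curves in surfaces.

**(I)** *Isotopy extension.* A disc family of disjoint embedded boxes can be made constant by a family of diffeomorphisms of $M$. These can be chosen to preserve a submanifold whose preimage in the boxes is constant, and to fix a closed set missed by the boxes. To see this, cut off the velocity fields and integrate along radii of the disc. We call this *straightening*.

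**(N)** *Normal forms.* If all members of a disc family have a fold, or a cusp, at $p$, then normal-form coordinates can be chosen smoothly in $u$. This is the triviality of unfoldings of stable germs (see [GG]). The trivializing vector fields are patched by a partition of unity in $u$ and integrated along radii.

A *left deformation* is a homotopy $f_{u,s}$ with constant critical set which, locally near that set, has the form $l_{u,s}\circ f_{u,0}$ for local diffeomorphisms $l_{u,s}$. A homotopy is *admissible* if $f_{u,s}\circ\Phi_{u,s}$ is a left deformation for some isotopy $\Phi_{u,s}$ starting at the identity. Its support is understood to include that of $\Phi$. Admissible homotopies can be concatenated. They can also be cut off in the parameter, by replacing $s$ with $s\lambda(u)$.

## 3. Zigzags and their transport

Choose an odd diffeomorphism $\theta$ of $\mathbb R$ equal to $t^3-t$ for $|t|\ge2$. Define $z$ by $z(\theta(t))=t^3-t$, and put $b(t)=t-z(t)$. Then $b=0$ for $|t|\ge6$, and $z$ preserves $[-6,6]$.

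Let $\chi(w)=\chi_0(|w|/R)$ be a cutoff equal to $1$ for $|w|\le R$ and to $0$ for $|w|\ge2R$. Fix $R$ so large that
$$|\partial_w(q(w)-\chi(w)b(t))|\ge R\qquad\text{for }|w|\ge R. \tag{1}$$
Let $w'$ be obtained from $w$ by following $\nabla q/|\nabla q|^2$ for time $(1-\chi(w))b(t)$. For large $R$ the map $w\mapsto w'$ is $C^1$-close to the identity, so we may also assume that it is a diffeomorphism for every $t$.

Put $L=9R^2+8$, $Q_0=D^{n-1}\times[-L,L]$ and $Q=Q_0\times\{|w|\le3R\}$. Define
$$\pi(y,\tau,w)=(y,\tau),\qquad Z_q(y,\tau,w)=\bigl(y,\ \tau-\chi(w)\,b(\tau-q(w))\bigr).$$
In the coordinate $t=\tau-q(w)$, the last component of $Z_q$ is $t+q-\chi b$, which equals $z(t)+q(w)$ for $|w|\le R$. By (1), the critical set of $Z_q$ consists of two sheets of folds in $\{w=0\}$. We have $Z_q=\pi$ unless $|\tau|<L-1$ and $|w|<2R$. In that region the last component of $Z_q$ stays in $(-L+1,L-1)$.

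An embedding $e$ of a neighbourhood of $Q$ in $M$ is a *regular box* for $f$ if $f\circ e=j\circ\pi$, and a *$q$-box* if $f\circ e=j\circ Z_q$. Here $j$ is an immersion of a neighbourhood of $Q_0$ into $N$. Restricting $y$ to disjoint balls *splits* a box into any number of disjoint boxes of the same kind.

When $d=0$ we speak of *zigzag boxes*. A map $(y,\psi(y,t))$ gives one whenever each $\psi(y,\cdot)$ has exactly two critical points, both nondegenerate, and both critical values lie strictly between the end values. Indeed, one matches these four values with those of $z$ by a diffeomorphism of the target and lifts it to the source.

**Lemma 4.** *Suppose that all $f_u$ have a cusp of index $i$ at $p$, and that $q$ has index $i$ or $d-i$. Then there is a family of $q$-boxes arbitrarily near $p$ and disjoint from the cusp locus.*

*Proof.* Use (N). Changing the signs of $t$ and of the last target coordinate, and permuting the $w_j$, we may assume that the normal form contains $q$. Over $y_1>0$, rescale $t$, $w$ and the last target coordinate by $y_1^{1/2}$, $y_1^{3/4}$ and $y_1^{3/2}$. The map becomes $(y,t^3-t+q(w))$. When $y$ is small, it is defined on as large a compact set of $(t,w)$ as we wish. Reparametrize $t$ by $\theta$ and substitute $w'$ for $w$. The last component becomes $z(t)+q(w')=t+q(w)-\chi(w)b(t)$. ∎

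**Lemma 5.** *Let all $f_u$ be submersions near an embedded arc $\gamma$. Suppose that near its ends $\gamma$ is orthogonal to every $\ker df_u$, in some metric. Then there is a family of embedded arcs $\gamma_u$, arbitrarily $C^0$-close to $\gamma$ and equal to it near the ends, such that each $f_u\circ\gamma_u$ is an immersion.*

*Proof.* We first show that, given such a family, a $C^0$-small change makes the angle between $\gamma_u'$ and $\ker df_u$ at least $\pi/5$.

Write $\gamma_u'(s)=\kappa+av$, where $\kappa\in\ker df_u$, $a>0$, and $v$ is a unit vector orthogonal to the kernel. Choose a unit field $v^*$ orthogonal to $v$ and to the kernel. This is possible because $n\ge2$ and the domain of $(u,s)$ is contractible.

Let $J_0$ be the Bessel function. Choose $\omega(u,s)\ge0$ below its first zero, with $\omega=0$ where $|\kappa|\le a/2$ and with $a/J_0(\omega)\ge|\kappa|$ everywhere. The loop
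$$\ell(s,\vartheta)=\frac a{J_0(\omega)}\bigl(\cos(\omega\sin\vartheta)\,v+\sin(\omega\sin\vartheta)\,v^*\bigr)$$
has mean $av$. Hence the arc
$$s\longmapsto\exp_{\gamma_u(s)}\Bigl(\lambda^{-1}\int_0^{\lambda s}(\ell(s,\vartheta)-av)\,d\vartheta\Bigr)$$
is $O(1/\lambda)$-close to $\gamma_u$ and has velocity $\kappa+\ell+O(1/\lambda)$. For large $\lambda$ it has the required angle.

Near a point where $\kappa=0$ the arc is unchanged. Near a point where $\kappa\ne0$, the coordinate in the direction $\kappa$ increases along the new arc, on an interval independent of $\lambda$. Together with $C^0$-closeness, this shows that the new arcs are embedded for large $\lambda$.

Now consider the families $u\mapsto f_{ru}$ for $0\le r\le1$. For $r=0$ a generic perturbation of $\gamma$ works, since $n\ge2$. Increase $r$ in finitely many steps, each of which moves the kernels by an angle less than $\pi/10$ on a fixed compact neighbourhood of $\gamma$. Apply the improvement above before each step. ∎

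Put $\partial_-Q=Q\cap(\{\tau=-L\}\cup\{|y|=1\})$.

**Lemma 6 (transport).** *Let $e$ be a $q$-box and $e'$ a disjoint regular box for all $f_u$, with immersions $j_u$ and $j_u'$. Let an embedded arc $\gamma$ leave the top of $e$ and enter the bottom of $e'$ along the $\tau$-axes, and otherwise miss the boxes. Assume that the $f_u$ are submersions along $\gamma$, except that for $d=0$ the arc may cross a common fold hypersurface transversally.*

*Then there is an admissible homotopy, supported arbitrarily near $e(Q)\cup\gamma\cup e'(Q)$, after which $f_u\circ e'=j_u'\circ Z_q$ on $Q$. Outside $e'(Q)$, the final map differs from the initial one only arbitrarily near $e(Q)\cup\gamma\cup e'(\partial_-Q)$.*

*Proof.* Suppose first that $\gamma$ crosses no folds, and take $\gamma_u$ from Lemma 5. Identify the base of $e'$ with $Q_0'=Q_0+(0,T)$, where $T>2L$. Parametrize $\gamma_u$ by the segment of the axis between $Q_0$ and $Q_0'$. Let $\Omega\subset\mathbb R^n$ be the union of slight open enlargements of $Q_0$ and $Q_0'$ with a thin tube $|y|<3c$ around this segment.

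We claim that $j_u,j_u'$ extend to an immersion $\hat\jmath_u:\Omega\to N$, and $e,e'$ to an embedding $\hat e_u$ of $\Omega\times\{|w|\le3R\}$, such that
$$f_u\circ\hat e_u=\hat\jmath_u\circ Z_q .$$
To construct $\hat\jmath_u$, thicken the immersed arc $f_u\gamma_u$ using a normal framing. Since $f_u$ is a submersion along $\gamma_u$, this thickening lifts to $M$, extending $\gamma_u$ and the slices $w=0$ near its ends. Now take a tubular neighbourhood of the lift within the fibres of $f_u$, using a framing of $\ker df_u$. Give it the prescribed size near the boxes and make it thin elsewhere.

Since the parameter space is a disc, the only obstructions to the two framings, relative to the ends, are orientations. They are removed by reflecting $y_1$ or $w_1$ in the first box, which preserves the form of $Z_q$. This proves the claim.

Define a compactly supported isotopy $\psi_s$ of $\Omega$ in two stages. First contract $y$ by the factor $c$ on $Q_0'$, keeping $\tau$ fixed. Then slide the contracted box down the tube by $T$, using a cutoff of $-\partial_\tau$. Thus $\psi_1(y,\tau)=(cy,\tau-T)$ on $Q_0'$, and $\psi_1$ lowers $\tau$ by at most $T$ everywhere. Set
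$$f_{u,s}\circ\hat e_u=\hat\jmath_u\circ\psi_s^{-1}\circ Z_q\circ(\psi_s\times\mathrm{id}).$$
This homotopy has compact support in $\Omega\times\{|w|<3R\}$.

Let $\Phi_s(p,w)=(\psi^{-1}_{s\chi(w)}(p),w)$. Near the critical set, precomposition with $\Phi_s$ gives $\hat\jmath_u\psi_s^{-1}Z_q$, so the homotopy is admissible. At $s=1$ the map has the required form on $e'(Q)$, and it is unchanged wherever $\tau\ge T+L-1$ or $|w|\ge2R$. This proves the lemma when no folds are crossed.

Now let $d=0$ and consider the first crossing. By (N), (I) and rescaling, near this point the maps have the form $(y,t^2)$ on $|y|\le2$, $|t|\le3$, in suitable target charts. We may assume that $\gamma$ runs up the $t$-axis. Transport the zigzag into the regular box $|y|\le1$, $-2\le t\le-1$.

On $|y|\le\frac12$, $-2\le t\le3$, the map is now $(y,\psi(t))$. The function $\psi$ has a minimum, a maximum and a minimum at points $t_1<t_2<0$, with
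$$0=\psi(0)<\psi(t_1)<\psi(t_2)<\psi(3).$$
Lower the first minimum to $-1$ by a change which is supported in $(-2,t_2)$, is constant near $t_1$, and preserves the sign of $\psi'$. Interpolate linearly and cut off in $y$. This is a left deformation. Afterwards $t_2$ and $0$ are the folds of a zigzag box whose top is at $t=3$. Continue from this box by induction on the number of crossings. ∎

## 4. Filling holes

Let $A\subset\Sigma\subset M$ be closed sets such that $M\setminus A$ is connected and $S=\Sigma\setminus A$ is an $(n-1)$-submanifold. A *$\Sigma$-family* is a family of bundle maps $F_u$, $u\in D^k$, covering maps $f_u$, such that:

* $F_u$ is surjective exactly off $\Sigma$ and is holonomic near $\Sigma$;
* the fold points of $f_u$ in $\Sigma$ are exactly the points of $S$;
* $F_u$ is holonomic everywhere for $u$ near $\partial D^k$.

A homotopy of $\Sigma$-families is *allowed* if it is stationary near $A$ and near $\partial D^k$, and is a left deformation near $\Sigma$.

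Take a compact codimension-zero neighbourhood of $\Sigma$ near which $F$ is holonomic. Choose a point in each of the finitely many components of its complement. Apply (H) on the complement of $\Sigma$ and these points, and cut off the homotopy near the points. This makes $F$ holonomic outside arbitrarily small balls around the chosen points. In general, *holes* are finitely many disjoint closed balls in $M\setminus\Sigma$ such that $F$ is holonomic near the complement of their interiors.

A *supply* consists of the following data.

* Finitely many compact sets $K_i\subset D^k$ whose interiors cover $D^k$, with open neighbourhoods $V_i$.
* For each $i$ and each $q$, a family of embeddings $e_{i,q,u}$, $u\in V_i$, of a neighbourhood of $Q$. They miss $A$ and the holes, and meet $S$ exactly in the critical set of $Z_q$.

We require that embeddings defined for the same $u$ have disjoint images, and that $e_{i,q,u}$ is a $q$-box for $f_u$ when $u\in K_i$.

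**Proposition 7.** *A $\Sigma$-family with holes and a supply admits an allowed homotopy to a holonomic family which still has a supply.*

*Proof.* We fill one hole $B$ at a time.

**Step 1: reduction to elementary moves.** Apply (H) to a neighbourhood of $B$. Then apply it, with parameters $(u,s)$, to a shell around $\partial B$. We obtain fibrewise surjections $G_{u,s}$ near $B$ with these properties:

* $G_{u,0}=F_u$, and $G_{u,1}$ is holonomic;
* the homotopy is stationary near $\partial D^k$;
* $G_{u,s}=dg_{u,s}$ on a fixed shell $V\supset\partial B$.

Call a family $G_u$ on a neighbourhood of $B\cup V$, equal to $dg_u$ on $V$, *attainable* if an allowed homotopy takes $F$ to a family equal to $G$ near $B$. The new family must have the same holes, and a supply with the same sets $K_i,V_i$. We must show that $G_{u,1}$ is attainable. Attainability is clearly preserved by homotopies of $G$ which are stationary near $\partial B$ and near $\partial D^k$.

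Call a closed ball $K\subset\operatorname{int}D^k$ *small* if it lies in some $K_i$, and lies in $V_i$ whenever it meets $K_i$. Every ball of sufficiently small diameter is small.

Suppose that for $u$ in a small ball $K$ we have a box $\{|y|\le4,\ |t|\le1,\ |w|\le4\}\subset V$ meeting $B$ in $\{t\ge0\}$, and a chart $\mathbb R^n\subset N$. Both may depend on $u$. Suppose that in these coordinates $g_u=(y,\phi_u)$ with $\partial_t\phi_u>0$. An *elementary move* replaces $\phi$ by $\phi+\delta$, where $\partial_t(\phi+\delta)>0$ and $\delta$ has compact support in
$$\{u\in\operatorname{int}K,\ |y|<\tfrac14,\ |t|<1,\ |w|<1\}.$$

We claim that it suffices to show that elementary moves preserve attainability. Fix $g=g_{u_0,s_0}$ and $x\in\partial B$. Choose vectors $v_1,\dots,v_n$ at $x$ which point into $B$ and span a complement to $\ker dg$. Choose a target chart in which the $dg(v_i)$ are the coordinate vectors. Choose functions $w$ such that $\ker dw$ at $x$ is the span of the $v_i$, and a defining function $t$ of $\partial B$, positive inside $B$.

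Fix $i$, and let $y$ consist of all components but the $i$-th of a map $C^1$-close to $g$. Then $(y,t,w)$ is a coordinate system near $x$, in which the $i$-th component has positive $t$-derivative. Therefore every $C^1$-small change of such a family, supported in a fixed small neighbourhood of $(u_0,x)$, is a composition of $n$ elementary moves.

Now use compactness and a partition of unity. If $|s'-s|$ is below a uniform bound, finitely many elementary moves take $G_{u,s}$ to a family which equals $G_{u,s'}$ near $\partial B$ and is $C^0$-close to it on $B$. A short homotopy inside $B$ then reaches $G_{u,s'}$. This proves the claim.

**Step 2: a grid of regular boxes.** Consider an elementary move, where $F=G$ near $B$. We suppress $u\in K$ from the notation. Put $h=\phi|_{t=0}$, and use $\phi-h$ as a new coordinate $t$ near $\{t=0\}$. For some $\eta>0$ we then have
$$f=(y,\ h(y,w)+t)\qquad\text{on }\ \Pi=\{|y|\le4,\ |w|\le4,\ -\eta\le t\le0\}.$$
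We take $\eta$ so small that $\Pi$ misses the other holes and all supply boxes with $K_i\cap K\ne\varnothing$. Straighten $\Pi$ and these boxes, preserving $S$, $A$ and the holes. We conjugate back at the end.

Choose a $20R$-periodic function on $\mathbb R$ with critical set $10R\,\mathbb Z$, equal to $\mathrm{const}\pm(x-c)^2$ within $4R$ of each critical point $c$. Summing over the coordinates gives a periodic function $\Gamma$ on $\mathbb R^d$. At each of its critical points $c$ we have $\Gamma(c+v)=\Gamma(c)+q_c(v)$ for $|v|\le4R$. Choose also $\sigma:\mathbb R^d\to\mathbb R^d$ with $\sigma-\mathrm{id}$ periodic and $\sigma(c+v)=c$ on these balls. For small $\varepsilon>0$ put
$$\sigma_\varepsilon(w)=\varepsilon^2\sigma(w/\varepsilon^2),\qquad H(y,w)=h(y,\sigma_\varepsilon(w))+\varepsilon\,\Gamma(w/\varepsilon^2).$$
Then $H-h=O(\varepsilon)$, and $d\sigma_\varepsilon$ is bounded independently of $\varepsilon$. For $d=0$ we have $H=h$, and there is a single point $c$.

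Put $t_0=-\eta/2$. Fix a cutoff $\kappa$, independent of $\varepsilon$, which equals $1$ on $\{|y|\le2,\ |w|\le3,\ |t-t_0|\le\eta/8\}$ and is supported in $\operatorname{int}\Pi\cap\{|t-t_0|<\eta/4\}$. Deform $h+t$ linearly to $h+t+\kappa(H-h)$. For small $\varepsilon$ the $t$-derivative stays positive.

For each $c$ with $|\varepsilon^2c|\le5/2$, the embedding
$$e_c(y,\tau,v)=\bigl(y,\ t_0+\varepsilon(\tau-q_c(v)),\ \varepsilon^2(c+v)\bigr)$$
is now a regular box. Indeed, on it the last component of the map is $\varepsilon\tau$ plus a function of $y$. These boxes are disjoint. By the choice of $L$, each $e_c(\partial_-Q)$ misses
$$\Pi'=\{|y|\le\tfrac12,\ |w|\le2,\ t_0-6\varepsilon\le t\le0\}.$$

**Step 3: bringing in zigzags.** Choose $i$ with $K\subset K_i$. Split each $e_{i,q}$, keeping one piece for the new supply, so as to obtain a separate $q_c$-box for every $c$. Join these boxes to the $e_c$ by disjoint arcs which enter $\Pi$ at $t=-\eta$ and then run straight up.

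Removing the holes, $\Pi$ and the boxes does not disconnect $M\setminus A$. The arcs can therefore avoid $A$, the holes, $\Pi'$ and all the other boxes. If $d\ge1$, general position makes them disjoint from each other and from $S$. If $d=0$, there is only one arc, and we make it transverse to $S$.

Apply Lemma 6 along all the arcs. Near $\Pi'$ the map becomes $(y,\phi^*)$, where
$$\phi^*=h+t+\kappa(H-h)-\varepsilon\sum_c\chi(w/\varepsilon^2-c)\;b\bigl((t-t_0)/\varepsilon\bigr).$$

**Step 4: performing the move.** Choose $a_0(y,w)\ge0$, independent of $\varepsilon$ and supported in $\{|y|<\frac12,\ |w|<2\}$, with $a_0\ge\sup|\delta|$ near $\{|y|\le\frac14,\ |w|\le1\}$. Put $a(y,w)=a_0(y,\sigma_\varepsilon(w))$. Then $a+\delta\ge0$ for small $\varepsilon$.

Let $\beta_1(t)$ and $\beta_2(t)$ be nondecreasing functions going from $0$ to $1$. We require $\beta_1'$ to be supported where $z'((t-t_0)/\varepsilon)<0$, and $\beta_2'$ to be supported in $(-\eta/4,0)$. On $\Pi'$ set
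$$\phi_s=\phi^*+s\bigl((\beta_2-\beta_1)a+\beta_2\delta\bigr),\qquad0\le s\le1.$$
Near $t=0$ this equals $\phi+s\delta$, and we extend it into $B$ by that formula. Near the other faces of $\Pi'$ it equals $\phi^*$. We check that the critical set of $(y,\phi_s)$, which is given by $\partial_t\phi_s=0$ and $\partial_w\phi_s=0$, does not depend on $s$.

* For $t\ge t_0+6\varepsilon$ we have
$$\partial_t\phi_s=1+\kappa_t(H-h)+s\beta_2\delta_t+s\beta_2'(a+\delta)>0,$$
because $\kappa$ and $\beta_2$ have disjoint supports and $1+\delta_t>0$.

* Suppose $|t-t_0|\le6\varepsilon$ and $v=w/\varepsilon^2-c$ satisfies $|v|<R$ for some $c$. Here $a$ depends only on $y$, and up to a function of $y$,
$$\phi_s=\varepsilon z\bigl((t-t_0)/\varepsilon\bigr)-s\beta_1(t)a(y)+\varepsilon q_c(v).$$
The middle term lowers the $t$-derivative only where it is already negative. So the critical points do not move. Near them $\phi_s-\phi^*$ depends only on $y$, which gives a left deformation.

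* At the remaining points with $|t-t_0|\le6\varepsilon$, inequality (1) and the periodicity of $\Gamma$ give $|\partial_w\phi_s|\ge c_0/\varepsilon-O(1)$, for a constant $c_0>0$. The bounded term comes from $h(y,\sigma_\varepsilon w)$ and $a$. Hence there are no critical points here for small $\varepsilon$.

Cut off Steps 2 and 3 near $\partial K$. Multiply $a$ by a cutoff in $u$ which equals $1$ on the parameter support of $\delta$ and is supported where those steps have been completed. Finally, precompose with the isotopies from the definition of admissibility. These are the identity near $A$, the holes and the retained supply boxes. The result is an allowed homotopy realizing the elementary move. ∎

**Corollary 8.** *Suppose that for each $i\le d/2$ there is a point of $\Sigma$ at which all members of a $\Sigma$-family have a cusp of index $i$. Then the family admits an allowed homotopy to a holonomic family.*

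*Proof.* Create holes as above. Lemma 4 and splitting give a supply with $K_1=D^k$. Apply Proposition 7. ∎

## 5. Proof of Theorem 3

Left deformations preserve the prescribed germs. By Corollary 8 it therefore suffices to make the formal family a family of solutions near $\Sigma$.

Suppose this has been done near $\Sigma_0\cup\dots\cup\Sigma_{i-1}$. Take a locally finite triangulation of $\Sigma_i$ so fine that each simplex is embedded by some $\varphi_\alpha$. All but finitely many simplices lie in the neighbourhood already treated. We treat the others in order of increasing dimension.

Let $\Delta$ be the next simplex, embedded by $\varphi$, and write $F_u=\Psi_u\,d\varphi$ near $\Delta$. Since the regular points of $\varphi$ are dense, $\Psi_u$ is unique. Put $Y=(D^k\times\partial\Delta)\cup(\partial D^k\times\Delta)$. Locally near $Y$ we have $f_u=l_u\circ\varphi$, and there $dl_u\circ\varphi=\Psi_u$.

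The map $\mathrm{id}\times\varphi$ is injective on the compact set $Y$. We can therefore patch the local maps $l_u$ by a partition of unity on $D^k\times\mathbb R^n$, using a Euclidean embedding of $N$ and a tubular retraction. This gives a single family $l_u$ near the image of $Y$, with $f_u=l_u\circ\varphi$ near $Y$. Its differential there is $\Psi_u$, so it is a family of immersions.

Transfer $\Psi_u|_\Delta$ to $\varphi(\Delta)$. Extend it to a formal immersion of a neighbourhood of $\varphi(\Delta)$ in $\mathbb R^n$, equal to $dl_u$ near the image of $Y$. Since $\dim\Delta<n$, (H) deforms it to a family of immersions, relative to a neighbourhood of that image.

Pull this homotopy back by $\varphi$. Its initial term agrees with $\Psi_u$ on $\Delta$ and near $Y$, so the two are joined near $\Delta$ by interpolation. Cut off the combined homotopy outside a small neighbourhood of a compact subset of the interior of $\Delta$. The parts already treated are unaffected, and the induction continues. ∎

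## 6. Zigzags in soft fold maps of surfaces

In this section $m=n=2$ and $P=\varnothing$. The difficulty, noted in [EM3], is that zigzags chosen for different parameter values may cross.

**Proposition 9.** *Let $f_u$ be a family of soft $(C,\varnothing)$-immersions parametrized by a closed manifold $K$. After a homotopy of the family, there is a finite open cover of $K$, with a family of zigzag boxes over each member, such that boxes defined for the same $u$ are disjoint.*

Cut $M$ along $C$, and use $t^2$ in place of the fold coordinate $t$ at the boundary. This gives a compact surface $\hat M$, an immersion $f:\hat M\to N$, and a free involution $\alpha$ of $\partial\hat M$ with $f\alpha=f$.

**Trimming.** Suppose that an open subset of $M$ is an interval bundle $\{t^2<\rho_1(x)\}$ over an open subset of $C$, with $t$ defined up to sign. Suppose that on it $f=J(x,t^2)$ for an immersion $J$. Let $\rho$ be compactly supported, with $0\le\rho<\rho_1$.

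*Trimming* replaces $J(x,t^2)$ by $J(x,\mu(x,t^2))$. Here $\mu(x,0)=\rho(x)$, $\partial_r\mu(x,r)>0$, and $\mu(x,r)=r$ outside a compact set. Linear interpolation of $\mu$ gives a homotopy through trimmings. So trimming can be done in families and cut off in $u$.

The involution $\alpha$ extends to $W=\partial\hat M\cup\{t^2\le\rho\}$ by $t\mapsto-t$. The cut surface of the trimmed map is identified with the closure of $\hat M\setminus W$, equipped with the restrictions of $f$ and $\alpha$.

Call a path $a$ in $\hat M$ with ends in $W$ *unpaired* if no path $a'$ with $fa'=fa$ joins $\alpha(a(0))$ to $\alpha(a(1))$. Call an embedded open arc $\ell\subset N$ *good* if it is transverse to $f|_C$ and some subarc has an unpaired lift meeting $\partial\hat M$ exactly at its ends.

$(*)$ *If a subarc of $\ell$ has an unpaired lift $a$ with ends in $W$, and $\ell$ is transverse to the folds of the trimmed map, then $\ell$ is good for the trimmed map.*

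Indeed, $a\setminus W$ consists of finitely many arcs. If all of them were paired, their partners together with $\alpha(a\cap W)$ would form a partner of $a$.

A *ribbon* is the interior of an embedded square in $N$, foliated by horizontal segments. It is *good* if almost every leaf is good. By $(*)$ and Sard's theorem, trimming preserves good ribbons.

*Proof of Proposition 9.* **Step 1: the cut locus detects softness.** Pull back a complete metric from $N$ to $\hat M$. Let $r$ be the distance to $\partial\hat M$. For $x\in\partial\hat M$, let $\gamma_x$ be the inward unit normal geodesic, and let $c(x)$ be the largest $s$ with $r(\gamma_x(s))=s$.

We use the standard properties of the cut locus. The set $\{s\le c(x)\}$ is compact and maps onto $\hat M$, and $(x,s)\mapsto\gamma_x(s)$ embeds $\{s<c(x)\}$. For $s<c(x)$ the minimizing geodesic is unique and has no focal point. By compactness and the inverse function theorem, the condition $s<c(x)$ is therefore open in $(u,x,s)$. Put $\bar c(x)=\min(c(x),c(\alpha x))$.

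We claim that for soft $f$ there are $x,x'$ and $s\le\min(\bar c(x),\bar c(x'))$ such that
$$\gamma_x(s)=\gamma_{x'}(s),\qquad\gamma_{\alpha x}(s)\ne\gamma_{\alpha x'}(s). \tag{2}$$
Suppose not. Then $\gamma_x(s)\mapsto\gamma_{\alpha x}(s)$ extends $\alpha$ to a continuous involution of the compact set $Y=\{\gamma_x(s):s\le\bar c(x)\}$, preserving $f$ and $r$.

If $Y\ne\hat M$, let $r_0>0$ be the infimum of $r$ on its complement. Then $\{r\le r_0\}\subset Y$. Since $f$ is a local isometry, $\alpha$ extends from this compact set to a locally isometric involution of a neighbourhood, which contains some $\{r<r_0+\eta\}$. This involution takes paths to the boundary to paths of the same length. So it preserves $r$ there and takes minimizing geodesics to minimizing geodesics. Hence $\{r<r_0+\eta\}\subset Y$, a contradiction.

Thus $Y=\hat M$. The fixed set of $\alpha$ in $\hat M$ is open and closed and misses the boundary, so it is empty. Therefore $f$ is taut. This proves the claim.

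**Step 2: good ribbons.** For $u_0\in K$ choose $x,x',s$ as in (2). Write $p$ for the common point in (2), and $p'\ne p''$ for the other two points. Take a disc $D$ about $f(p)$ which lifts to sheets through $p$, $p'$ and $p''$, the last two being disjoint.

For $s_1<s$ close to $s$, the distinct points $\gamma_x(s_1)$ and $\gamma_{x'}(s_1)$ lie in the sheet through $p$. Their partners lie in the sheets through $p'$ and $p''$. Thus a path joining them in the first sheet is unpaired, provided that $W$ contains its ends. The same holds for nearby ends and for $u$ near $u_0$. Choose a thin ribbon in $D$ along an arc through the images of the two points.

Cover $K$ by finitely many compact neighbourhoods $K_1,\dots,K_\nu$ of this kind. The function $\bar c$ is positive and lower semicontinuous on $K\times C$. Hence there are smooth functions $0<\rho<\rho_1<\bar c$ on $K\times C$ such that, for $u\in K_j$, the normal geodesic collar of depth $\rho$ contains the ends of all the paths just described.

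Trim along this collar, with $t^2=r$. By $(*)$, the $j$-th ribbon is now good for every $u\in K_j$.

**Step 3: disjoint boxes.** We treat $j=1,\dots,\nu$ in turn, using only trimmings, so that all the ribbons stay good. Each family of boxes that we create will map into a small closed disc in $N$. These discs will be disjoint. We choose them so small that, in each ribbon, the leaves meeting the discs of any one stage make up less than $1/(2\nu)$ of the total measure.

For $u_0\in K_j$, choose a good leaf of the $j$-th ribbon which misses all earlier discs. Shorten it to a compact arc whose ends are regular values and whose interior contains the image of the unpaired lift. Consider the component of its preimage in $M$ which contains that lift. On this 1-manifold $f$ is a Morse function with at least two critical points. The component is not a circle with exactly two critical points, because the lift is unpaired.

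Among the segments between consecutive critical points, choose one whose image $I$ is shortest. The two adjacent monotone segments are distinct, and their images contain $I$. Over a thin strip of leaves we can therefore trim both folds of the chosen segment until they are as close to the midpoint of $I$ as we wish. This creates a zigzag box over an arbitrarily small disc about the midpoint.

The construction works for all $u$ near $u_0$ and all nearby leaves. These neighbourhoods do not depend on the size of the disc. Choose finitely many of them covering $K_j$, and perturb the corresponding leaves to be distinct. Then choose disjoint strips around the leaves, missing the earlier discs, and finally choose the new discs small enough.

Perform the trimmings, cut off in $u$. They take place over disjoint strips, so they affect neither each other nor the earlier boxes. ∎

## 7. Proofs of Theorem 1 and Corollary 2

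### The twisted differential

Let $\Lambda\subset TM|_C$ be a line field. Define a bundle $T^\Lambda M$ which equals $TM$ off $C$ and has local frames $(v/h,v')$ near $C$. Here $h$ is a local defining function of $C$, and $(v,v')$ is a frame of $TM$ with $v|_C\in\Lambda$. Let $\iota_\Lambda:TM\to T^\Lambda M$ be the natural map.

A bundle map $F$ kills $\Lambda$ exactly when $F=\Psi\iota_\Lambda$ for a smooth $\Psi$. In that case $\Psi$ is a fibrewise isomorphism if and only if $\det F$ vanishes only on $C$, and transversally.

Let $\mathcal L$ be the space of line fields $\Lambda$ which are tangent to $C$ exactly at $P$, with simple tangency, and whose integral curve through each $p\in P$ (for any extension of $\Lambda$) lies on the prescribed side. Let $\mathcal F$ be the space of bundle maps whose determinant vanishes transversally and exactly on $C$, and whose kernel belongs to $\mathcal L$. By Whitney's characterization of folds and cusps, $f$ is a $(C,P)$-immersion if and only if $df\in\mathcal F$.

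Off $P$, a field $\Lambda\in\mathcal L$ is given by its angle with $C$, which lies in $(0,\pi)$. The direction at $p\in P$ prescribes on which side of $p$ this angle tends to $0$ and on which side to $\pi$. In terms of angles, $\mathcal L$ is therefore nonempty and convex.

Fix $\Lambda_0\in\mathcal L$ and put $T^{C,P}M=T^{\Lambda_0}M$. Near $C$ this is the pullback of $T\mathbb R^2$ by any local model with kernel $\Lambda_0$, so it is the twisted tangent bundle of [R1, R2].

Extend the angle from $\Lambda$ to $\Lambda_0$ over $M$ by a fixed linear extension operator. This gives a rotation $\mathrm{rot}_\Lambda$ of $TM$, and
$$(\Lambda,\Psi)\longmapsto\Psi\circ\iota_{\Lambda_0}\circ\mathrm{rot}_\Lambda$$
identifies $\mathcal L\times\operatorname{Iso}(T^{C,P}M,TN)$ with $\mathcal F$. The *twisted differential* of $f$ is the second component of $df$. Since $\mathcal L$ is contractible, Theorem 1 says that $\mathcal I(C,P)\to\mathcal F$ is a weak equivalence.

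**Lemma 10.** *A disc family in $\mathcal F$ which is holonomic for $u$ near a closed collar of $\partial D^k$ can be made holonomic near $C$, by a homotopy in $\mathcal F$ fixed on that collar.*

*Proof.* Write $F_u=\Psi_u\iota_{\Lambda_u}$. We keep $\Lambda_u$ fixed. If $dg$ kills $\Lambda_u$, write $dg=(d^\Lambda g)\iota_{\Lambda_u}$. If $d^\Lambda g_u=\Psi_u$ on a compact set, interpolation makes $\Psi_u=d^\Lambda g_u$ near that set. So it suffices to construct such maps $g_u$, first at $P$ and then along $C$.

At $p\in P$ take centred coordinates $(y,t)$, depending on $u$, such that $\partial_t$ spans $\Lambda_u$ along $C$. The differential of $(y,\int_0^th\,dt)$ kills $\Lambda_u$, and its $d^\Lambda$ is invertible at $p$. Compose this map with a linear isomorphism and with $\exp_{f_u(p)}$ to obtain $d^\Lambda g_u(p)=\Psi_u(p)$. Near the collar, interpolate with $f_u$ in the exponential chart, using a cutoff which depends only on $u$. This makes $F$ holonomic near $P$.

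Away from $P$, the field $\Lambda_u$ is transverse to $C$. By (H) for curves and homotopy extension, we can deform $\Psi_u$ so that $\Psi_u|_{TC}=d(f_u|_C)$ there, relative to the collar and a neighbourhood of $P$. Take tubular coordinates $(x,t)$ with $\partial_t\in\Lambda_u$ along $C$, and put
$$g_u(x,t)=\exp_{f_u(x)}\bigl(\tfrac12t^2\,\Psi_u(x)(t^{-1}\partial_t)\bigr).$$
This expression does not depend on the sign of $t$, and $d^\Lambda g_u=\Psi_u$ on $C$. Where $F$ is already holonomic, $g_u$ and $f_u$ differ by $O(t^3)$. So they can be interpolated there without changing $d^\Lambda$ along $C$. ∎

### Proof of Theorem 1

We must deform any map of pairs $(D^k,\partial D^k)\to(\mathcal F,\mathcal I(C,P))$ into $\mathcal I(C,P)$.

We may assume that it is a smooth family. On the boundary, approximate by a smooth family of maps, and return the slightly displaced folds and cusps to $(C,P)$ by diffeomorphisms near the identity which depend smoothly on the map. The same correction applies to the short homotopy from the original family. Softness is preserved, since it is an open and closed condition [EM3]. In the interior, use the product description of $\mathcal F$. We also make the family radially constant, and hence holonomic, near $\{|u|\ge\frac12\}$.

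If $P\ne\varnothing$, apply Lemma 10 and then Corollary 8, with $\Sigma=C$ and $A=P$.

Now let $P=\varnothing$. Applying Proposition 9 to the boundary family beforehand, we may assume that there are disjoint families of zigzag boxes over an open cover of $\{|u|>\frac12\}$. Apply Lemma 10. Choose the centres of the holes as in §4, and a point $x_0\in C$.

Split each box into more pieces than there are chosen points. For each $u$, some piece misses all these points. After refining the cover, the boxes therefore miss a fixed neighbourhood of the points. Create the holes inside this neighbourhood, relative to $\{|u|\ge\frac12\}$.

It remains to create a box for $|u|\le\frac23$. By (N) and (I), we may assume that near $x_0$ the maps are $(y,t^2)$, in target charts depending on $u$. Let $(\varrho,\vartheta)$ be polar coordinates in these charts. Take a small arc $\{y^2+t^4=\varrho_0^2,\ t\ge0\}$, prolong both ends slightly into $t<0$, and thicken it to a strip. On each curve $\varrho=\mathrm{const}$ in the strip, $\vartheta$ has exactly two critical points, with values $0$ and $\pi$.

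Stretch the map monotonically near the two ends of the strip. We make $\vartheta$ reach $\pi+1$ at the end next to the minimum, and $-1$ at the end next to the maximum. The strip then contains a zigzag box.

Choose a disc in $\{t<0\}$ into which the two ends protrude, and which contains the support of the stretching. Extend the stretching over this disc as a homotopy of fibrewise isomorphisms. Remove from the disc slightly smaller copies of the two protruding ends, and round the corners. What remains is a disc, which we take as a new hole. The homotopy is holonomic outside the holes, and the zigzag box can be taken to miss the new hole.

Perform this homotopy fully for $|u|\le\frac23$, and cut it off near $\partial D^k$. We now have a supply. Proposition 7 gives a holonomic family, each member of which has a zigzag box. Such a map is soft, since a global involution would send the middle sheet of the zigzag to both outer sheets. ∎

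### Proof of Corollary 2

We may replace fibrewise isomorphisms by fibrewise isometries. Note that $T^{C,P}M\cong f^*TN$.

(a) The isometry group $G$ of $N$ is $O(3)$ for $S^2$ and $SO(3)$ for $\mathbb{RP}^2$. It acts simply transitively on the orthonormal frames of $N$. So $\operatorname{Map}(M,G)$ acts simply transitively on the nonempty space of fibrewise isometries. Finally, $[M,SO(3)]=H^1(M;\mathbb Z/2)$ has $2^{2-\chi(M)}$ elements.

(b) Consider the fibration $\operatorname{Iso}(f^*TN,TN)\to\operatorname{Map}(M,N)$. Since $N$ is aspherical, the component of $f$ in the base is a $K(\mathcal Z,1)$. The fibre consists of the fields of rotations and the fields of reflections of $f^*TN$.

Fields of rotations are the sections of $(\mathcal O\otimes\mathbb R)/\mathcal O$. They form a group with $\pi_0=H^1(M;\mathcal O)$, $\pi_1=H^0(M;\mathcal O)$, and no higher homotopy groups. A field of reflections is the same as a field of lines. It exists exactly when $2f^*e(TN)=0$, and then the reflections form one further coset of this group.

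The monodromy is given by parallel transport. Elements of $\mathcal Z\setminus \mathcal Z^+$ exchange the two cosets. Elements of $\mathcal Z^+$ act trivially on components, as the following cases show.

* If $N$ is flat, orientation-preserving loops have trivial holonomy.
* If $N$ is hyperbolic and $f$ is null-homotopic, use loops of constant maps. They act by constant rotations, which are homotopic to the identity.
* In the remaining hyperbolic cases, either $\mathcal Z=1$, or $\mathcal Z$ is infinite cyclic and contains $f_*\pi_1M$. In the second case, homotope $f$ into the closed geodesic representing a generator of $\mathcal Z$, and represent $\mathcal Z$ by sliding along this geodesic. The holonomy fixes the tangent vector of the geodesic, so it is trivial on $\mathcal Z^+$.

All the assertions now follow from the exact sequence of the fibration. ∎
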